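\documentclass[11pt,twoside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Short Proof of Harnack's Inequality]{A short proof of Harnack's inequality for degenerate quasilinear equations with rough coefficients}
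\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality and the H\"older continuity theorem of Monticelli, Rodney and Wheeden for degenerate equations $\operatorname{div}A(x,u,\nabla u)=B(x,u,\nabla u)$. We estimate a single moment of the logarithm of the solution, and then bound the logarithm by comparing it with the reciprocal of a cutoff function. There is no Moser iteration, no John--Nirenberg or Bombieri--Giusti lemma and no covering argument, and local boundedness is not needed in advance. The proof of Harnack's inequality involves the coefficients on only two balls and gives a better constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General Comments}
The purpose of this paper is to simplify the proof of the Harnack inequality of Monticelli, Rodney and Wheeden \cite{MRW2} for the equation
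\begin{equation}\label{eq}
\operatorname{div}A(x,u,\nabla u)=B(x,u,\nabla u)
\end{equation}
in a bounded domain $\Omega\subset\R^n$. Let $1<p<\infty$, and let $Q(x)$ be a measurable, symmetric, nonnegative definite matrix with $|Q|\in L^{p/2}_\loc(\Omega)$. We suppose that $A=\sqrt Q\tilde A$ and that, for a.e.\ $x$ and all $(z,\xi)\in\R\times\R^n$,
\begin{equation}\label{struct}
\begin{cases}
\xi\cdot A(x,z,\xi)\ge a^{-1}|\sqrt Q\,\xi|^p-h|z|^p-g,\\
|\tilde A(x,z,\xi)|\le a|\sqrt Q\,\xi|^{p-1}+b|z|^{p-1}+e,\\
|B(x,z,\xi)|\le c|\sqrt Q\,\xi|^{\psi-1}+d|z|^{p-1}+f.
\end{cases}
\end{equation}
Here $a>1$ is a constant, $b,c,d,e,f,g,h$ are nonnegative measurable functions of $x$, and $p\le\psi<p+1-\sigma^{-1}$, where $\sigma>1$ is the gain in the Sobolev inequality \eqref{sob}. We set
\[
\omega=p+1-\psi\in(\sigma^{-1},1].
\]
With primes denoting conjugate exponents, we assume as in \cite{MRW2} that
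\begin{equation}\label{minint}
b\in L^{p'\sigma'}_\loc,\qquad e\in L^{p'}_\loc,\qquad c\in L^{p\sigma/(\sigma\omega-1)}_\loc,\qquad d\in L^{\sigma'}_\loc,\qquad f\in L^{(p\sigma)'}_\loc .
\end{equation}

The space $W^{1,p}_Q(\Omega)$ is the completion of the locally Lipschitz functions for which the norm
\[
\|u\|_{W^{1,p}_Q(\Omega)}=\Big(\int_\Omega |u|^p+|\sqrt Q\nabla u|^p\,dx\Big)^{1/p}
\]
is finite. Its elements are pairs $(u,\nabla u)$. The first entry need not determine the second, but we usually write just $u$. For an open set $D\subset\Omega$, let $W_0(D)$ be the closure in this norm of the Lipschitz functions with compact support in $D$. We call $u\in W^{1,p}_Q(\Omega)$ a weak solution of \eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega \sqrt Q\nabla\varphi\cdot\tilde A(x,u,\nabla u)+\varphi B(x,u,\nabla u)\,dx=0
\end{equation}
for all Lipschitz $\varphi$ with compact support in $\Omega$.

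\subsection{Some Known Results}
For $Q=I$, Harnack's inequality is due to Moser \cite{M} in the linear case and to Serrin \cite{Se} and Trudinger \cite{T1} in the quasilinear case. Sawyer and Wheeden \cite{SW} treated linear equations with rough degenerate $Q$. The proof in \cite{MRW2} follows Moser. It starts from the local boundedness theorem of \cite{MRW1}, runs one iteration for positive powers of $u$ and one for negative powers, and joins them by a local John--Nirenberg inequality built on dyadic grids.

There are three well-known ways around the John--Nirenberg inequality. Bombieri and Giusti \cite{BG} combine supremum estimates for all small powers of $u$ with a further iteration over radii; see \cite{AADKM} for a recent use of their method. DiBenedetto and Trudinger \cite{DT} combine De Giorgi's estimates with a covering lemma; Li and Zhang \cite{LZ} give a brief version. Trudinger \cite{T2} estimates all moments of $\log u$ by an iteration, sums the exponential series, and then applies the supremum estimates; see also \cite[\S4]{BS} and \cite[Chapter 4]{HL}. This last approach is the closest to ours.

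Each of these proofs has to control small powers of $u$, that is, exponentials of $\log u$. We show that one moment of $\log u$ is enough. Let $v=\log(u+k)$, let $m$ be its mean on a ball, and let $\eta$ be a cutoff function for that ball. There are three steps.
\begin{enumerate}
\item The usual logarithmic estimate and the Poincar\'e inequality bound $v-m$ in $L^1$.
\item The same logarithmic estimate and the Sobolev inequality take us from $L^1$ to any given $L^q$, without iteration.
\item We compare $\pm(v-m)$ with $\zeta=1/(2\eta-1)$ on $\{\eta>1/2\}$. Wherever $\zeta$ is exceeded, we have $|\sqrt Q\nabla\zeta|\le2(v-m)^2|\sqrt Q\nabla\eta|$. By (2), the cutoff error is then just one more lower order coefficient, and the level set argument for the \emph{global} maximum principle bounds both signs of $v-m$.
\end{enumerate}

Several ingredients are borrowed. The estimate in (1) is that of Moser and Serrin. Testing with powers of the logarithm in (2) is Trudinger's idea \cite{T2}, and interpolating against a high power of a cutoff function is a standard device (compare \cite[Theorem 9.20]{GT}). The level set argument in (3) comes from Stampacchia \cite{St} and Ladyzhenskaya and Ural'tseva \cite[Chapter 2, \S5]{LU}. For subharmonic functions, the principle that a high moment of $\log^+u$ controls the supremum goes back to Domar \cite{D}. What we add is the comparison with $\zeta$ and the resulting route to Harnack's inequality, which we have not found in the literature. No result from the works cited above is used in the proofs.

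\section{Background and Hypotheses}\label{sec:hyp}

\subsection{Homogeneous Spaces}
Let $\rho$ be a symmetric quasimetric on $\Omega$, with $\rho(x,y)\le\kappa(\rho(x,z)+\rho(z,y))$, whose balls $B(x,r)=\{y\in\Omega:\rho(x,y)<r\}$ are open in the Euclidean topology. Norms on a ball $D$ are always normalized:
\[
\|F\|_{q,D}=\Big(\fint_D|F|^q\,dx\Big)^{1/q}.
\]
We fix a function $r_1:\Omega\to(0,1]$. All hypotheses in this section are imposed on the balls $D=B(x,r)$ with $0<r<r_1(x)$. The first two are that $\overline D\subset\Omega$ and that
\begin{equation}\label{doub}
|D|\le C_0(r/t)^{d_0}|B(x',t)|\qquad\text{if }0<t\le r\text{ and }B(x',t)\cap D\ne\emptyset .
\end{equation}

\subsection{Sobolev and Poincar\'e Inequalities and Cutoff Functions}
For some $\sigma>1$ and $\gb\ge1$ we assume
\begin{align}
\|\varphi\|_{p\sigma,D}&\le C_1\big(r\|\sqrt Q\nabla\varphi\|_{p,D}+\|\varphi\|_{p,D}\big),&&\varphi\in W_0(D),\label{sob}\\
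\|\varphi-\varphi_D\|_{1,D}&\le C_2\,r\|\sqrt Q\nabla\varphi\|_{p,B(x,\gb r)},&&\varphi\in W^{1,p}_Q(\Omega),\label{poin}
\end{align}
where $\varphi_D$ is the mean of $\varphi$ on $D$. For some $\tau\in(0,1)$ and $s^*\in(p\sigma',\infty]$, we assume that each $D$ has a Lipschitz cutoff function $\eta$, compactly supported in $D$, with
\begin{equation}\label{cut}
0\le\eta\le1,\qquad \eta=1\text{ on }B(x,\tau r),\qquad r\|\sqrt Q\nabla\eta\|_{s^*,D}\le C_3 .
\end{equation}
Finally, we assume that for some finite $C(D)$ and all locally Lipschitz $\varphi$,
\begin{equation}\label{prod}
\|\varphi\sqrt Q\nabla\eta\|_{p,D}\le C(D)\|\varphi\|_{W^{1,p}_Q(\Omega)} .
\end{equation}

\begin{rem}
All of this follows from the standing assumptions of \cite{MRW2}. A whole sequence of cutoff functions is assumed there; our $\eta$ is its first member, so that $C_3=NC_{s^*}$ in the notation of that paper. Inequality \eqref{prod} follows by H\"older's inequality from \cite[(2.11), (2.12)]{MRW2}.
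\end{rem}

\section{Harnack's Inequality}

Given $u$, a number $k>0$, and $\epsilon_1,\epsilon_2,\epsilon_3\in(0,1]$, put $\theta_i=p\sigma'/(p-\epsilon_i)$ and
\[
\bar u=|u|+k,\quad \bar b=b+k^{1-p}e,\quad \bar c=(c\,\bar u^{\psi-p})^{p/\omega},\quad \bar h=h+k^{-p}g,\quad \bar d=d+k^{1-p}f .
\]
As in \cite{MRW2}, the size of the coefficients on a ball $D$ of radius $r$ is measured by
\[
\bar Z(D)=1+r^{p-1}\|\bar b\|_{p'\sigma',D}+\big(r^p\|\bar c\|_{\theta_1,D}\big)^{1/\epsilon_1}+\big(r^p\|\bar h\|_{\theta_2,D}\big)^{1/\epsilon_2}+\big(r^p\|\bar d\|_{\theta_3,D}\big)^{1/\epsilon_3}.
\]

\subsection{Standing Assumptions}
From now on \eqref{struct}, \eqref{minint} and the hypotheses of \S\ref{sec:hyp} are in force, and $u\in W^{1,p}_Q(\Omega)$ is a weak solution of \eqref{eq}.

\subsection{Main Results}

\begin{pro}\label{main}
Let $D=B(x_0,r)$ and $D^*=B(x_0,\gb r/\tau)$, where $\gb r/\tau<r_1(x_0)$. Suppose that $u\ge0$ in $D^*$ and that $Z_*=\max\{\bar Z(D),\bar Z(D^*)\}$ is finite. Then for every $\nu\in(1/p,1]$,
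\begin{equation}\label{harn}
\esup_{B(x_0,\tau r)}\bar u\le\exp\big(K_1K_2Z_*^{\nu}\big)\einf_{B(x_0,\tau r)}\bar u .
\end{equation}
Here $K_1$ depends only on $a,p,\sigma,s^*,\epsilon_1,\epsilon_2,\epsilon_3,\nu,C_1,C_3$, and $K_2$ depends only on $a,p,\sigma,\tau,C_0,d_0,C_2,C_3$.
\end{pro}

The case $\nu=1$ contains the core result of \cite{MRW2}, Proposition 3.1 there, including the stated dependence of its constants. That result is the next corollary, for a particular value of $C_*$ and with $C_4=1$.

\begin{cor}\label{source}
Let $y\in\Omega$, $A_*\in(0,1)$ and $C_*\ge2\kappa\gb/\tau$, and suppose that $r_1>A_*r_1(y)$ on $B(y,r_1(y))$. Let $x_0\in B(y,\frac{\tau}{5\kappa}r_1(y))$ and $0<r<\frac{\tau A_*}{5\kappa C_*}r_1(y)$. Suppose that $u\ge0$ in $B(x_0,C_*r)$ and that
\[
M=\sup\big\{\bar Z(B(x,l)):B(x,l)\Subset B(x_0,C_*r),\ 0<l\le C_*r\big\}<\infty .
\]
Then, with $C_5=\exp K_1$ and $C_6=K_2$ taken for $\nu=1$,
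\[
\esup_{B(x_0,\tau r)}\bar u\le\big[C_5\bar Z(B(x_0,r))\big]^{C_6M}\einf_{B(x_0,\tau r)}\bar u .
\]
\end{cor}

\begin{rem}
(1) Here, as in \cite{MRW2}, $\bar Z$ is defined only for $k>0$. The value $k=0$ is understood as the limit $k\downarrow0$; it is included in Theorem \ref{harnthm}.

(2) No exponent $\nu<1/p$ is possible in \eqref{harn}. Indeed, $u=\exp(tx_1)$ solves $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=(p-1)t^pu^{p-1}$ for $t>0$. On a fixed Euclidean ball, with $\epsilon_3=1$ and $t$ large, $Z_*$ is of order $t^p$ for every $k$, while the oscillation of $\log u$ is of order $t$. For optimal constants in the linear uniformly elliptic case, see \cite{SS}.
\end{rem}

We turn to explicit conditions on the coefficients. Suppose that
\[
b,e\in L^{\cB}_\loc,\qquad h,g\in L^{\cH}_\loc,\qquad d,f\in L^{\cD}_\loc,\qquad c\in L^{\cC}_\loc,
\]
and that, with $1/\cP=1/\cC+(\psi-p)/(p\sigma)$,
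\begin{equation}\label{exps}
\cB\ge p'\sigma',\qquad \cH,\cD>\sigma',\qquad \omega\cP>p\sigma',\qquad \min\{(p-1)\cB,\,p\cH,\,p\cD,\,\omega\cP\}\ge d_0 .
\end{equation}
These are conditions (i)--(iv) of \cite[Proposition 3.3]{MRW2}, rewritten in terms of $\cP$. We then take
\begin{gather*}
\epsilon_1=\min\Big\{1,p-\frac{p^2\sigma'}{\omega\cP}\Big\},\qquad
\epsilon_2=\min\Big\{1,p-\frac{p\sigma'}{\cH}\Big\},\qquad
\epsilon_3=\min\Big\{1,p-\frac{p\sigma'}{\cD}\Big\},\\
\lambda=\min\Big\{1-\frac{d_0}{(p-1)\cB},\ \frac1{p-1}\Big(p-\frac{d_0}{\cD}\Big),\ 1-\frac{d_0}{p\cH}\Big\}\ge0,
\end{gather*}
and for a ball $D'$ of radius $l$ we define
\[
k(D')=\big(l^{p-1}\|e\|_{\cB,D'}\big)^{\frac1{p-1}}+\big(l^p\|f\|_{\cD,D'}\big)^{\frac1{p-1}}+\big(l^p\|g\|_{\cH,D'}\big)^{\frac1p}.
\]
Fix a ball $D_0=B(y,R)$, $R\le r_1(y)$, on which the norms below are finite. This is automatic if $R<r_1(y)$, by Lemma \ref{calc}. Writing $[F]_{j,q}=C_0^{1/q}R^j\|F\|_{q,D_0}$, set
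\begin{align*}
\Lambda&=[e]_{p-1,\cB}^{1/(p-1)}+[f]_{p,\cD}^{1/(p-1)}+[g]_{p,\cH}^{1/p},\\
M_0&=1+C_0^{1/\cB}+[b]_{p-1,\cB}+\big(C_0^{1/\cH}+[h]_{p,\cH}\big)^{1/\epsilon_2}+\big(C_0^{1/\cD}+[d]_{p,\cD}\big)^{1/\epsilon_3}\\
&\qquad+\Big(C_0^{1/\cP}R^\omega\|c\|_{\cC,D_0}\big(\|u\|_{p\sigma,D_0}+\Lambda\big)^{\psi-p}\Big)^{p/(\omega\epsilon_1)} .
\end{align*}
When $\psi=p$, the number $M_0$ does not involve $u,e,f$ or $g$.

\begin{thm}[Harnack's inequality]\label{harnthm}
Assume \eqref{exps}. Let $D'=B(x_0,l)\subset D_0$ with $\gb r/\tau\le l<\min\{R,r_1(x_0)\}$. Then $k(D')\le\Lambda(l/R)^\lambda$. If $u\ge0$ in $B(x_0,\gb r/\tau)$, then for every $\nu\in(1/p,1]$,
\[
\esup_{B(x_0,\tau r)}\big(u+k(D')\big)\le\exp\big(K_1K_2M_0^\nu\big)\einf_{B(x_0,\tau r)}\big(u+k(D')\big).
\]
\end{thm}

Taking $R=r_1(y)$ and $l=C_*r$ gives \cite[Theorem 3.5]{MRW2}, since $M_0$ is at most the constant called $M$ there. The theorem follows from Proposition \ref{main} by H\"older's inequality and doubling; the computation is in the Appendix.

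\subsection{Some Consequences}
The next two statements contain Theorem 3.7 and Corollary 3.9 of \cite{MRW2}.

\begin{thm}[H\"older continuity]\label{holder}
Assume \eqref{exps} and $\lambda>0$. Let $y\in\Omega$ and $D_1=B(y,\frac{\tau}{4\kappa}r_1(y))$, and suppose that $r_1\ge A_*r_1(y)$ on $D_1$ for some $A_*\in(0,1)$. Then there are $C,\beta>0$ such that
\[
|u(x)-u(x')|\le C\rho(x,x')^\beta
\]
for all $x,x'\in D_1$ outside a null set. The constants depend only on $\kappa$, $A_*$, $r_1(y)$, the exponents and constants in \eqref{struct}, \eqref{doub}--\eqref{cut} and \eqref{exps}, and the norms on $B(y,r_1(y)/2)$ of the coefficients and of $u$ that occur in $M_0$. If $\psi=p$, then $\beta$ is independent of $u$.
\end{thm}

\begin{cor}\label{holderloc}
Assume \eqref{exps} and $\lambda>0$. If $r_1$ has a positive lower bound on each compact subset of $\Omega$, then $u$ is essentially H\"older continuous with respect to $\rho$ on each compact subset of $\Omega$.
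\end{cor}

The variants for other growth exponents in \cite[\S3.3]{MRW2} are deduced there from these results by regrouping the terms of the structure conditions. We have no change to make in that deduction and do not repeat it.

\section{Calculus in Degenerate Sobolev Spaces}

One lemma justifies all of our test functions.

\begin{lem}\label{calc}
Let $D=B(x_0,r)$ with $r<r_1(x_0)$, and let $\eta$ be its cutoff function.
\begin{enumerate}
\item[(i)] Suppose that $F:\R\times[0,1]\to\R$ satisfies $F(z,0)=0$ and
\[
|F(z,s)-F(z',s')|\le C|z-z'|+C(1+|z|)|s-s'|,
\]
and that $F$ is $C^1$ near $(u(x),\eta(x))$ for a.e.\ $x\in D$. Then $F(u,\eta)\in W_0(D)$, with gradient $F_z\nabla u+F_s\nabla\eta$.
\item[(ii)] If $\cL\in C^1(\R)$ has bounded derivative, then $(\cL(u),\cL'(u)\nabla u)\in W^{1,p}_Q(\Omega)$.
\item[(iii)] We have $u\in L^{p\sigma}_\loc(\Omega)$, and \eqref{weak} holds for every $\varphi\in W_0(D)$.
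\end{enumerate}
\end{lem}

\begin{proof}
Choose locally Lipschitz $u_j$ with $u_j\to u$ and $\sqrt Q\nabla u_j\to\sqrt Q\nabla u$, both in $L^p(\Omega)$ and a.e. By \eqref{prod}, also $u_j\sqrt Q\nabla\eta\to u\sqrt Q\nabla\eta$ in $L^p$. The functions $F(u_j,\eta)$ are Lipschitz, have compact support in $D$, and tend to $F(u,\eta)$ in $L^p$. Taking derivatives in the directions $\sqrt{Q(x)}\,\xi$, $|\xi|=1$, we find
\[
|\sqrt Q\nabla F(u_j,\eta)|\le C|\sqrt Q\nabla u_j|+C(1+|u_j|)|\sqrt Q\nabla\eta|\quad\text{a.e.},
\]
and the right side converges in $L^p$. For a.e.\ $x$ the classical chain rule applies once $j$ is large, so $\sqrt Q\nabla F(u_j,\eta)\to\sqrt Q(F_z\nabla u+F_s\nabla\eta)$ a.e. The generalized dominated convergence theorem gives (i). Since $\Omega$ is bounded, the same argument gives (ii).

By (i) and \eqref{sob}, $\eta u\in L^{p\sigma}$. As $D$ is arbitrary, $u\in L^{p\sigma}_\loc(\Omega)$. Now \eqref{struct}, \eqref{minint} and H\"older's inequality show that $\tilde A(x,u,\nabla u)\in L^{p'}(D)$ and $B(x,u,\nabla u)\in L^{(p\sigma)'}(D)$. By \eqref{sob}, the left side of \eqref{weak} is therefore continuous on $W_0(D)$.
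\end{proof}

\section{Estimates for the Logarithm}\label{sec:log}

In this section we fix $k>0$ and one ball $D=B(x_0,r)$, with $r<r_1(x_0)$ and $Z=\bar Z(D)<\infty$. Its cutoff function is $\eta$. We write
\[
X=r\sqrt Q\nabla,\qquad \|\cdot\|_q=\|\cdot\|_{q,D},\qquad E=\{\eta>1/2\},
\]
and all integrals are taken over $D$ with respect to $dx/|D|$. The letter $C$ denotes constants depending only on $a,p,\sigma,s^*,\epsilon_i,C_1,C_3$, and on the parameters $q,\alpha$ when these are present.

Extend $\log(z+k)$ from $[0,\infty)$ to a nondecreasing function $\cL\in C^1(\R)$ that is constant near $-\infty$, and let $v=\cL(u)$. Thus $v=\log\bar u$ wherever $u\ge0$. Put
\[
b_0=r^{p-1}\bar b,\qquad V=r^p(\bar c+\bar h+\bar d),\qquad \theta=\min_i\theta_i>\sigma' .
\]
Since $\epsilon_i\le1\le Z$, we have
\begin{equation}\label{sizes}
\|b_0\|_{p'\sigma'}\le Z,\qquad \|V\|_\theta\le3Z .
\end{equation}
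On the set $\{u\ge0\}$, with $\tilde A$ and $B$ evaluated at $(x,u,\nabla u)$, define
\[
\ba=r^{p-1}\bar u^{1-p}\tilde A,\qquad \cE=\ba\cdot Xv+r^p\bar h,\qquad \Gamma=(p-1)\,\ba\cdot Xv-r^p\bar u^{1-p}B .
\]
The first two lines of \eqref{struct} give
\begin{equation}\label{ell}
|Xv|^p\le a\cE,\qquad |\ba|\le a|Xv|^{p-1}+b_0 .
\end{equation}
The third line and Young's inequality give
\[
r^p\bar u^{1-p}|B|\le(r^p\bar c)^{\omega/p}(a\cE)^{1-\omega/p}+r^p\bar d\le\frac{p-1}{2p}\,\cE+CV .
\]
Hence
\begin{equation}\label{gamma}
\Gamma\ge\frac{p-1}2\,\cE-CV,\qquad |\Gamma|\le\Big(p-\frac12\Big)\cE+CV .
\end{equation}
Because $\omega>1/\sigma$, the constants here depend only on $a,p,\sigma$. Taking $\varphi=\exp((1-p)v)\,\phi$ in \eqref{weak}, we obtain
\begin{equation}\label{id}
\int\ba\cdot X\phi=\int\phi\,\Gamma ,
\end{equation}
provided that Lemma \ref{calc}(i) applies to $\varphi$, that $\phi$ and $X\phi$ vanish where $u<0$, and that $\phi\Gamma$ is integrable.

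Note that $\cE\le a|Xv|^p+b_0|Xv|+V$. So by \eqref{sizes} and H\"older's inequality, $U^p(\cE+V)$ is integrable on $\{u\ge0\}$ whenever $U\ge0$, $U\in L^{p\sigma}$ and $UXv\in L^p$. This observation gives the integrability needed in \eqref{id} and in the absorptions below.

\begin{lem}\label{log}
Suppose that $u\ge0$ in $D$. Let $\phi=\eta^jG(v)$, where $j\ge1$ and $G$ is a positive $C^1$ function such that $G$ and $G'$ grow at most polynomially. Then $\phi\in W_0(D)$ and
\[
\|\phi Xv\|_p\le CZ^{1/p}\big(\|X\phi\|_p+\|\phi\|_{p\sigma}\big),\qquad C=C(a,p,\sigma).
\]
\end{lem}

\begin{proof}
The function $\cL$ is bounded below, grows logarithmically, and has derivative $O(1/(1+|z|))$. Hence $\phi Xv\in L^p$, and Lemma \ref{calc}(i) applies both to $\phi$ and to $\bar u^{1-p}\phi^p$. Using $\phi^p$ in \eqref{id}, together with \eqref{ell} and \eqref{gamma}, we get
\[
\frac{p-1}{2a}\int\phi^p|Xv|^p\le p\int\phi^{p-1}|X\phi|\big(a|Xv|^{p-1}+b_0\big)+C\int V\phi^p .
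\]
By Young's inequality, H\"older's inequality and \eqref{sizes},
\[
\|\phi Xv\|_p^p\le C\big(\|X\phi\|_p^p+Z\|\phi\|_{p\sigma}^{p-1}\|X\phi\|_p+Z\|\phi\|_{p\sigma}^p\big).\qedhere
\]
\end{proof}

\begin{lem}\label{moment}
Suppose that $u\ge0$ in $D$. For all $m\in\R$ and $1\le q<\infty$,
\[
\|(v-m)\chi_E\|_q\le C\big(Z^{1/p}+\|v-m\|_1\big).
\]
\end{lem}

\begin{proof}
Define $\ell\in(1,\infty)$ by $\frac1p=\frac1{p\sigma}+\frac1\ell+\frac1{s^*}$, which is possible since $s^*>p\sigma'$. For a number $T>0$ to be chosen, set
\[
G=\big(T^2+(v-m)^2\big)^{1/2},\qquad \phi=(\eta^\ell G)^q,\qquad \Psi=\eta^{\ell q-1}G^q=\phi^{1-\frac1{\ell q}}\,G^{1/\ell}.
\]
Since $G\ge T$ and $|XG|\le|Xv|$, we have
\[
|X\phi|\le\frac qT\,\phi|Xv|+\ell q\,\Psi|X\eta|,\qquad \phi\le\Psi .
\]
By Lemma \ref{log} and \eqref{sob}, $\|\phi Xv\|_p\le C'Z^{1/p}(\|X\phi\|_p+\|\phi\|_p)$ with $C'$ independent of $T$. Choose $T=2qC'Z^{1/p}$. Then the term containing $Xv$ can be absorbed, leaving
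\[
\|X\phi\|_p+\|\phi\|_p\le C\|\Psi(1+|X\eta|)\|_p .
\]
Apply \eqref{sob} on the left, and H\"older's inequality with exponents $p\sigma,\ell,s^*$ on the right. As the measure has total mass one, this gives
\[
\|\phi\|_{p\sigma}\le C\|\phi\|_{p\sigma}^{1-\frac1{\ell q}}\,\|G\|_1^{1/\ell}.
\]
The left side is finite, so $\|\eta^\ell G\|_q^q\le\|\phi\|_{p\sigma}\le C\|G\|_1^q$. It remains to note that $\eta^\ell\ge2^{-\ell}$ on $E$ and that $|v-m|\le G\le T+|v-m|$.
\end{proof}

\begin{lem}\label{sup}
For every $\alpha>1$ there is a finite $q$, depending only on $\alpha,p,\sigma,s^*$ and the $\epsilon_i$, with the following property. Let $m\in\R$ and $w=\pm(v-m)$, with either sign, and suppose that $u\ge0$ a.e.\ in $D\cap\{w>0\}$. If
\[
Y\ge Z^{1/p}\qquad\text{and}\qquad Y\ge\|w_+\chi_E\|_q,
\]
then $w\le CY^\alpha$ a.e.\ in $B(x_0,\tau r)$.
\end{lem}

\begin{proof}
Let $\zeta=1/(2\eta-1)$ on $E$ and $\zeta=+\infty$ elsewhere, so that $\exp(-\zeta)$ is a smooth function of $\eta$. For $t>0$ put
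\[
E_t=\{w-\zeta>t\},\qquad \mu(t)=|E_t|/|D|,\qquad U=\exp(w-\zeta-t).
\]
On $E_t$ we have $1\le\zeta<w$, and therefore
\begin{equation}\label{key}
|X\zeta|=2\zeta^2|X\eta|\le2w^2|X\eta|\qquad\text{on }E_t .
\end{equation}

\emph{Step 1. An energy estimate.} Assume that $\{w-\zeta=t\}$ is a null set; this excludes only countably many $t$. Up to a constant factor, $U$ equals $\exp(-\zeta)\exp(\pm\cL(u))$. The functions $\exp(\gamma\cL)$, $\gamma\le1$, are globally Lipschitz. Thus $U\in L^{p\sigma}$, $UXv\in L^p$, and Lemma \ref{calc}(i) applies to $\Phi=(U-1)_+$ and to
\[
\exp((1-p)v)\,(U^p-1)_+ ,
\]
in which the exponents $\gamma$ that occur are $1-p$ and $1-p\pm p$. So we may take $\phi=(U^p-1)_+$ in \eqref{id}. Here $X\phi=pU^p(\pm Xv-X\zeta)\chi_{E_t}$. Multiplying \eqref{id} by $\pm1$ and using \eqref{gamma}, we obtain
\[
p\int_{E_t}U^p\big(\cE-V-|\ba||X\zeta|\big)\le\int\phi\,|\Gamma|\le\int_{E_t}U^p\Big(\big(p-\tfrac12\big)\cE+CV\Big).
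\]
After cancelling the terms in $\cE$, \eqref{ell} and Young's inequality give
\[
\int_{E_t}U^p|Xv|^p\le C\int_{E_t}U^p\big(|X\zeta|^p+b_0|X\zeta|+V\big).
\]
Since $X\Phi=U(\pm Xv-X\zeta)\chi_{E_t}$ and $\Phi\le U\chi_{E_t}$, it follows from \eqref{sob} and \eqref{key} that
\begin{equation}\label{energy}
\|\Phi\|_{p\sigma}^p\le C\int_{E_t}U^pH,\qquad H=\big(1+V+w_+^{2p}|X\eta|^p+b_0w_+^2|X\eta|\big)\chi_E .
\end{equation}

\emph{Step 2. The size of $H$.} The last three terms of $H$ lie in Lebesgue spaces with reciprocal exponents
\[
\frac1\theta,\qquad \frac p{s^*}+\frac{2p}q,\qquad \frac1{p'\sigma'}+\frac1{s^*}+\frac2q .
\]
As $q\to\infty$, each of these tends to a limit less than $1/\sigma'$. So there are $\delta>0$ and $q_0$ such that all three are at most $1/\sigma'-p\delta$ when $q\ge q_0$. Fix
\[
q=\max\Big\{q_0,\frac{3}{\delta(\alpha-1)}\Big\}.
\]
By H\"older's inequality, \eqref{cut} and \eqref{sizes},
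\[
\|H\chi_{E_t}\|_{\sigma'}\le C(Z+Y^{2p}+ZY^2)\,\mu(t)^{p\delta}\le CY^{3p}\mu(t)^{p\delta}.
\]
Since $U\chi_{E_t}=\Phi+\chi_{E_t}$, \eqref{energy} now yields
\begin{equation}\label{absorb}
\|\Phi\|_{p\sigma}\le K\mu(t)^\delta\big(\|\Phi\|_{p\sigma}+\mu(t)^{\frac1{p\sigma}}\big),\qquad K=CY^3 .
\end{equation}

\emph{Step 3. The level sets.} Let $t_0=Y(2K)^{1/(q\delta)}$, so that $t_0\le CY^\alpha$. Chebyshev's inequality gives $\mu(t)\le(Y/t)^q$, and hence $2K\mu(t)^\delta\le1$ for $t\ge t_0$. For such $t$, \eqref{absorb} gives $\|\Phi\|_{p\sigma}\le2K\mu(t)^{\delta+1/(p\sigma)}$. As $(w-\zeta-t)_+\le\Phi$, H\"older's inequality shows that
\[
J(t):=\int(w-\zeta-t)_+\le2K\mu(t)^{1+\delta}.
\]
By right continuity this holds for every $t\ge t_0$, including the excluded values. Now $J$ is Lipschitz and $J'=-\mu$ a.e. Therefore, as long as $J>0$,
\[
\big(J^{\frac\delta{1+\delta}}\big)'\le-\frac\delta{1+\delta}(2K)^{-\frac1{1+\delta}},
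\qquad\text{while}\qquad
J(t_0)^{\frac\delta{1+\delta}}\le(2K)^{\frac\delta{1+\delta}}\mu(t_0)^\delta\le(2K)^{-\frac1{1+\delta}} .
\]
It follows that $J(t_0+1+1/\delta)=0$. On $B(x_0,\tau r)$ we have $\zeta=1$, so $w\le t_0+2+1/\delta\le CY^\alpha$ a.e.\ there.
\end{proof}

\section{The Proof of Proposition \ref{main}}

Apply Lemma \ref{log} on $D^*$, with $\phi$ equal to the cutoff function of $D^*$. This function is $1$ on $B(x_0,\gb r)$, and $|D^*|\le C_0\tau^{-d_0}|B(x_0,\gb r)|$ by \eqref{doub}. Hence
\[
r\|\sqrt Q\nabla v\|_{p,B(x_0,\gb r)}\le C(a,p,\sigma)\,(C_0\tau^{-d_0})^{1/p}(1+C_3)\,Z_*^{1/p}.
\]
Let $m=v_D$. By Lemma \ref{calc}(ii) we may apply \eqref{poin} to $v$, and we find
\[
\bar Z(D)^{1/p}+\|v-m\|_{1,D}\le(K_2Z_*)^{1/p},
\]
with $K_2\ge1$ depending on the stated quantities.

We now work on $D$. Let $q$ be the exponent that Lemma \ref{sup} provides for $\alpha=p\nu$. By Lemma \ref{moment}, both $v-m$ and $m-v$ satisfy the hypotheses of Lemma \ref{sup} with $Y=C(K_2Z_*)^{1/p}$. Therefore
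\[
|\log\bar u-m|\le C(K_2Z_*)^\nu\le CK_2Z_*^\nu\qquad\text{a.e.\ in }B(x_0,\tau r).
\]
This is \eqref{harn} with $K_1=2C$. \qed

\begin{proof}[Proof of Corollary \ref{source}]
We have $\gb r/\tau<C_*r<A_*r_1(y)<r_1(x_0)$. If $x\in\overline{D^*}$, the open ball $B(x,\gb r/\tau)$ meets $D^*$, so $\rho(x,x_0)<2\kappa\gb r/\tau\le C_*r$. Thus $D$ and $D^*$ are among the balls that define $M$, and $Z_*\le M$. Since $\bar Z(D)\ge1$, the constant in \eqref{harn} for $\nu=1$ is at most $[C_5\bar Z(D)]^{C_6M}$.
\end{proof}

\section{The Proof of Theorem \ref{holder}}

Lemma \ref{sup} supplies local boundedness, and the rest is the standard oscillation argument. Let $R=r_1(y)/2$ and $D_0=B(y,R)$. Observe that for a constant $m$, the function $\pm(u-m)$ solves the equation with coefficients $\pm A(x,m\pm z,\pm\xi)$ and $\pm B(x,m\pm z,\pm\xi)$.

\emph{Step 1. Boundedness.} Take $k=1$. By \eqref{exps} and H\"older's inequality, $\bar Z(D_0)$ is bounded in terms of the data. Apply Lemma \ref{sup} on $D_0$ with $\alpha=2$ and $w=v$. This is allowed because $v>0$ only where $u>0$, and because $v_+\le\log(1+|u|)$ gives $\|v_+\|_{q,D_0}\le C(1+\|u\|_{p\sigma,D_0})$. We obtain an upper bound for $u$ on $B(y,\tau R)$. The same applies to $-u$, so $|u|\le S$ a.e.\ in $B(y,\tau R)$, with $S$ depending only on the data.

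\emph{Step 2. Decay of the oscillation.} If $|m|\le S$, the equation for $\pm(u-m)$ satisfies \eqref{struct} with $b,d,h$ multiplied by $2^p$ and with $e,f,g$ replaced by
\[
e+2^pS^{p-1}b,\qquad f+2^pS^{p-1}d,\qquad g+2^pS^ph .
\]
So Theorem \ref{harnthm} applies to all these functions with a common Harnack constant $C_H>1$ and a common value $\Lambda'$ of $\Lambda$. If $\psi=p$, then $C_H$ does not depend on $u$ or $S$.

Let $x\in D_1$ and $0<l\le l_0:=\tau A_*R/(2\kappa)$. Then $B(x,l)\subset B(y,\tau R)$ and $l<\min\{R,r_1(x)\}$. Let $u^*(l)$ and $u_*(l)$ be the essential supremum and infimum of $u$ on $B(x,l)$, and put $o(l)=u^*(l)-u_*(l)$ and $\vartheta=\tau^2/\gb$. Apply Theorem \ref{harnthm} with $r=\tau l/\gb$ to $u^*(l)-u$ and to $u-u_*(l)$, and add the two inequalities. The result is
\[
o(\vartheta l)\le\gamma\,o(l)+2\Lambda'(l/R)^\lambda,\qquad \gamma=\frac{C_H-1}{C_H+1}<1 .
\]
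Choose $\beta\in(0,\lambda]$ with $\vartheta^\beta>\gamma$. By induction on $j\ge0$,
\[
o(\vartheta^jl_0)\le\Big(2S+\frac{2\Lambda'}{\vartheta^\beta-\gamma}\Big)\vartheta^{j\beta}.
\]
Hence $o(l)\le Cl^\beta$ for $0<l\le l_0$, uniformly in $x\in D_1$.

\emph{Step 3. Conclusion.} Since $\Omega$ has a countable base, there is a null set off which $u(x)$ lies between the essential infimum and supremum of $u$ on every open set containing $x$. Let $x\ne x'$ be points of $D_1$ off this set. If $2\rho(x,x')\le l_0$, use Step 2 with $l=2\rho(x,x')$. Otherwise use $|u(x)-u(x')|\le2S$. \qed

\begin{proof}[Proof of Corollary \ref{holderloc}]
Each ball $D_1$ has compact closure in $\Omega$, so Theorem \ref{holder} applies at every $y$. Cover the given compact set by finitely many balls $B(y_i,s_i)$ with $s_i=\tau r_1(y_i)/(8\kappa^2)$. Two of its points at distance less than $\min_is_i$ lie in a common ball $B(y_i,2\kappa s_i)$, where the theorem applies. For the remaining pairs, use the bound of Step 1.
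\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{harnthm}]
Suppose that $B(x,t)\subset B(x',t')$ with $t\le t'<r_1(x')$. By \eqref{doub},
\begin{equation}\label{scale}
t^j\|F\|_{q,B(x,t)}\le C_0^{1/q}\,(t/t')^{j-d_0/q}\,(t')^j\|F\|_{q,B(x',t')}.
\end{equation}
By a limit in $t'$, this also holds if $t<t'=r_1(x')$. For the pairs $(j,q)=(p-1,\cB)$, $(p,\cH)$, $(p,\cD)$ and $(\omega,\cP)$, the exponent $j-d_0/q$ is nonnegative by \eqref{exps}. Applying \eqref{scale} to $e,f,g$ and the inclusion $D'\subset D_0$ gives $k(D')\le\Lambda(l/R)^\lambda\le\Lambda$.

Now let $k>k(D')$ and $\hat D=B(x_0,t)$ with $0<t\le l$. For the inclusion $\hat D\subset D'$, \eqref{scale} gives
\[
t^{p-1}k^{1-p}\|e\|_{\cB,\hat D}\le C_0^{1/\cB},\qquad t^pk^{-p}\|g\|_{\cH,\hat D}\le C_0^{1/\cH},\qquad t^pk^{1-p}\|f\|_{\cD,\hat D}\le C_0^{1/\cD}.
\]
For the inclusion $\hat D\subset D_0$, it gives
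\[
t^{p-1}\|b\|_{\cB,\hat D}\le[b]_{p-1,\cB},\qquad t^p\|h\|_{\cH,\hat D}\le[h]_{p,\cH},\qquad t^p\|d\|_{\cD,\hat D}\le[d]_{p,\cD},
\]
and, together with H\"older's inequality,
\[
\big(t^p\|\bar c\|_{\omega\cP/p,\hat D}\big)^{\omega/p}=t^\omega\|c\,\bar u^{\psi-p}\|_{\cP,\hat D}\le C_0^{1/\cP}R^\omega\|c\|_{\cC,D_0}\big(\|u\|_{p\sigma,D_0}+k\big)^{\psi-p}.
\]
We have $p'\sigma'\le\cB$, and the choice of the $\epsilon_i$ ensures that $\theta_1\le\omega\cP/p$, $\theta_2\le\cH$ and $\theta_3\le\cD$. Consequently $\limsup_{k\downarrow k(D')}\bar Z(\hat D)\le M_0$. Use this for $t=r$ and $t=\gb r/\tau$, and let $k\downarrow k(D')$ in \eqref{harn}.
\end{proof}

\begin{thebibliography}{AADKM}

\bibitem[AADKM]{AADKM} S. Armstrong, B. Avelin, C. De Filippis, T. Kuusi and G. Mingione, \emph{Coarse-grained ellipticity and De Giorgi--Nash--Moser theory}, arXiv:2601.05690.

\bibitem[BS]{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477; arXiv:1901.07958.

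\bibitem[BG]{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

\bibitem[DT]{DT} E. DiBenedetto and N. S. Trudinger, \emph{Harnack inequalities for quasi-minima of variational integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 295--308.

\bibitem[D]{D} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HL]{HL} Q. Han and F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem[LU]{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

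\bibitem[LZ]{LZ} D. Li and K. Zhang, \emph{A note on the Harnack inequality for elliptic equations in divergence form}, arXiv:1901.06128.

\bibitem[MRW1]{MRW1} D. D. Monticelli, S. Rodney and R. L. Wheeden, \emph{Boundedness of weak solutions of degenerate quasilinear equations with rough coefficients}, Differential Integral Equations 25 (2012), 143--200.

\bibitem[MRW2]{MRW2} D. D. Monticelli, S. Rodney and R. L. Wheeden, \emph{Harnack's inequality and H\"older continuity for weak solutions of degenerate quasilinear equations with rough coefficients}, arXiv:1411.6976.

\bibitem[M]{M} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem[SW]{SW} E. T. Sawyer and R. L. Wheeden, \emph{H\"older continuity of weak solutions to subelliptic equations with rough coefficients}, Mem. Amer. Math. Soc. 180 (2006), no. 847.

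\bibitem[Se]{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem[SS]{SS} B. Sirakov and P. Souplet, \emph{The V\'azquez maximum principle and the Landis conjecture for elliptic PDE with unbounded coefficients}, arXiv:2010.08511.

\bibitem[St]{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem[T1]{T1} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem[T2]{T2} N. S. Trudinger, \emph{On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. 42 (1971), 50--62.

\end{thebibliography}

\end{document}
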